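\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ta}{\mathrm{tan}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
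\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Trapped Rays and Decay of the Nonlinear Maxwell System]{Trapped Rays and Decay of Solutions to the Nonlinear Maxwell System with Absorbing Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q61, 35L50, 35B40, 35A27, 93D23}
\keywords{Quasilinear Maxwell system, absorbing boundary conditions, anisotropic materials, nontrapping, semiclassical measures, exponential decay}

\begin{abstract}
We consider the quasilinear Maxwell system on a bounded domain with a state dependent absorbing boundary condition. If no light ray of the linearized medium stays in the closure of the domain, then small $H^3$-solutions are global and converge exponentially to the static field with the same charges. The material may be inhomogeneous and fully anisotropic. No multiplier condition is needed, the topology is arbitrary, and the charges need not vanish. For media without birefringence, in particular for all isotropic ones, the condition on the rays is also necessary. For birefringent media an example shows that no condition on the linearization can be both necessary and sufficient.
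\end{abstract}

\maketitle

\section{Introduction}

In nonlinear optics the permittivity and the permeability of a material depend on the fields, and Maxwell's equations become a quasilinear hyperbolic system. A conducting boundary extracts energy from it. One expects that this effect yields global, exponentially decaying solutions for small data precisely if all light rays run into the boundary. In this paper we examine to what extent this is true.

For constant linear material laws, exponential decay was shown by Komornik \cite{Ko} on starshaped domains and by Phung \cite{Ph} under the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}. The quasilinear problem was treated by Pokojovy and Schnaubelt \cite{PS} on strictly starshaped domains. Nutt and Schnaubelt \cite{NS} removed this restriction and admitted nonlinear boundary conductivities. Their Theorem~3.1 is the closest earlier result. It requires a connected complement, vanishing charges, and the multiplier condition
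\begin{equation}\label{eq:mult}
\kappa_0(x)+\big((x-x_0)\cdot\nabla\big)\kappa_0(x)\ge\overline\eta\,\kappa_0(x),\qquad x\in\overline\Omega,
\end{equation}
for some $x_0$ and $\overline\eta>0$, where $\kappa_0$ consists of the permittivity and the permeability at zero fields. Conditions of this type also underlie the resolvent bounds in \cite{CMS}. The recent resolvent estimates for nontrapping obstacles in \cite{OSWZ} concern constant coefficients. The stabilization results for quasilinear systems in \cite{Ya} assume a Lyapunov inequality and a noncharacteristic boundary, which excludes the Maxwell system.

On a bounded domain $\Omega\subseteq\R^3$ with boundary $\Gamma$ and outer unit normal $\nu$ we study the problem
\begin{equation}\label{eq:maxwell}
\begin{aligned}
\partial_t(\epsilon(x,E)E)=\curl H,\quad \partial_t(\mu(x,H)H)&=-\curl E, &&t\ge0,\ x\in\Omega,\\
H\times\nu+\big(\lambda(x,E\times\nu)(E\times\nu)\big)\times\nu&=0, &&t\ge0,\ x\in\Gamma,\\
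(E,H)(0)&=u^{(0)}, &&x\in\Omega,
\end{aligned}
\end{equation}
with matrix-valued coefficients. Our main Theorem~\ref{thm:main} replaces \eqref{eq:mult} by the requirement that every ray of the medium $\kappa_0$ leaves $\overline\Omega$. It also drops the assumptions on the complement and the charges. Theorem~\ref{thm:converse} is a converse. If $\epsilon(x,0)$ and $\mu(x,0)$ are proportional, the two results show that uniform decay holds if and only if no geodesic of the optical metric stays in $\overline\Omega$. This includes geodesics touching $\Gamma$ to infinite order.

For birefringent media we do not obtain an equivalence. Here our converse only covers rays which avoid the boundary and the points where the multiplicity of the characteristics changes. Some gap is unavoidable: in Section~\ref{sec:example} we exhibit two materials with the same linearization such that the conclusion of Theorem~\ref{thm:main} holds for one of them and fails for the other.

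As in \cite{PS} and \cite{NS}, decay is derived in Section~\ref{sec:main} from an energy inequality, an observability estimate and a regularity result. The main new step is the observability estimate, proved in Sections~\ref{sec:high} and~\ref{sec:obs}. It has to be stable under time dependent perturbations of $\kappa_0$ that are small only in little more than the Lipschitz norm. Moreover, the characteristics of an anisotropic medium change multiplicity, so that the usual theory of reflected and gliding rays does not apply. We avoid this theory by extending the fields by zero and showing that the resulting boundary terms do not affect the transport of the semiclassical measure.

Arguing by contradiction with such measures goes back to Lebeau \cite{Le}. Matrix-valued measures and their transport are studied in \cite{An} and \cite{GMMP}, and rays of symmetric systems are described by differential inclusions in \cite{Wa}. For the scalar wave equation, rough coefficients, non-unique rays and stability under Lipschitz perturbations are treated by Burq, Dehman and Le Rousseau \cite{BDL}. The converse is shown in Section~\ref{sec:linear}. It uses wave packets in the spirit of Ralston \cite{Ra} and boundary measures in the spirit of G\'erard and Leichtnam \cite{GL}; see \cite{BG} for the necessity of geometric control for scalar waves. The additional point here is that the boundary can only push a packet inwards, so that it has no effect on a packet following a ray in $\overline\Omega$.

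\section{Notation, assumptions and auxiliary results}\label{sec:notation}

Throughout, $\Omega$ is a bounded domain with $C^5$-boundary $\Gamma$ and surface measure $\sigma$. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Omega)$, and $\norm{\cdot}_\Gamma$ for the norm of $L^2(\Gamma)$. The extension of $w$ by $0$ is denoted by $\tilde w$, and the tangential part of its trace by $w_\ta$. For pairs $w=(E,H)$, these operations and $\div$ act on both components.

The hypotheses on the coefficients are those of \cite{NS}, and they are always in force. The matrices $\epsilon(x,\zeta)$, $\mu(x,\zeta)$, $\lambda(x,\zeta)$ and their first derivatives in $\zeta$ are $C^3$ on $\overline\Omega\times\R^3$, respectively $\Gamma\times\R^3$. These matrices and the Jacobians of $\zeta\mapsto\epsilon(x,\zeta)\zeta$, $\mu(x,\zeta)\zeta$, $\lambda(x,\zeta)\zeta$ are real and symmetric, and positive definite for $\zeta=0$. Finally, $\lambda(x,\zeta)$ leaves $\nu(x)^\perp$ invariant. We extend $\lambda$ and $\nu$ to $\overline\Omega$ with the same smoothness.

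For $u=(E,H)$ we set
\begin{gather*}
\Theta(u)=(\epsilon(\cdot,E)E,\mu(\cdot,H)H),\qquad \cB(u)=H\times\nu+(\lambda(\cdot,E\times\nu)(E\times\nu))\times\nu,\\
\kappa(u)=\partial_u\Theta(u),\quad B(u)=\partial_u\cB(u),\quad \kappa_0=\kappa(0)=\diag(\epsilon_0,\mu_0),\quad B_0=B(0),\\
L(\xi)u=\textstyle\sum_j\xi_jL_ju=(-\xi\times H,\xi\times E),\qquad L=L(\nabla).
\end{gather*}
The matrices $L_j$ are symmetric, and \eqref{eq:maxwell} reads $\partial_t\Theta(u)+Lu=0$, $\cB(u)=0$. Since $L(\nu)u\cdot u=-2H\cdot(E\times\nu)$, there is $\delta_0>0$ such that for $|u|\le\delta_0$ and $v\in\C^6$
\begin{equation}\label{eq:diss}
\begin{gathered}
\kappa(u)\ge cI,\qquad L(\nu)v\cdot\bar v\ge c|v_\ta|^2-C|B(u)v|^2,\\
L(\nu)u\cdot u\ge c|u_\ta|^2\quad\text{if }\cB(u)=0.
\end{gathered}
\end{equation}
For $w\in H^1(\Omega)$ we have
\begin{equation}\label{eq:jump}
L\tilde w=\widetilde{Lw}-L(\nu)w\,\sigma,\qquad |L(\nu)w|=|w_\ta|.
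\end{equation}

The \emph{static fields} form the space $\cN=\{w\in L^2(\Omega)^6\mid L\tilde w=0\text{ on }\R^3\}$. It consists of the pairs of gradients of $H^1$-functions that are constant on each component of $\Gamma$. Let $\Pi$ be the orthogonal projection onto $\cN$. Then $\Pi L=0$ on $H^1(\Omega)$, so that $\Pi\Theta(u)$ is conserved. This quantity encodes $\div\Theta(u)$ and the fluxes of $\Theta(u)$ through the components of $\Gamma$. We call $u$ \emph{charge-free} if $\Pi\Theta(u)=0$. If $\R^3\setminus\Omega$ is connected, this just means $\div\Theta(u)=0$.

\subsection*{Local solutions}
Let $G^3$ be the space of functions in $C^k_tH^{3-k}_x$ for all $0\le k\le3$, and put $u_k=\partial_t^ku$ and $\tnorm{u(t)}=\max_{0\le k\le3}\norm{u_k(t)}_{H^{3-k}}$. Data $u^{(0)}\in H^3$ are \emph{compatible} if the time derivatives computed from the equation satisfy $\partial_t^k\cB(u)=0$ on $\{0\}\times\Gamma$ for $k\le2$. This is true if $u^{(0)}$ vanishes near $\Gamma$.

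We use Theorem~6.4 of \cite{SS} in the form recorded in Section~2 of \cite{NS}. For each small $\delta>0$ there is $r(\delta)>0$ such that compatible data with $\norm{u^{(0)}}_{H^3}\le r(\delta)$ have a unique maximal solution $u\in G^3$. The supremum $T_*$ of all $T$ with $\tnorm{u}\le\delta$ on $[0,T]$ is positive, and $T_*<\infty$ implies $\tnorm{u(T_*)}=\delta$. In estimates for $u$, constants do not depend on $\delta$, $T_*$, the data, or the times in $[0,T_*)$.

For $k\in\{1,2,3\}$, $\kappa=\kappa(u)$ and $B=B(u)$, differentiation in time gives
\begin{equation}\label{eq:derived}
\partial_t(\kappa u_k)+Lu_k=-\partial_tf_k,\qquad \kappa u_k=-Lu_{k-1}-f_k,\qquad Bu_k=-b_k\ \text{ on }\Gamma.
\end{equation}
Here $f_1=0$, $f_2=(\partial_t\kappa)u_1$, $f_3=(\partial_t^2\kappa)u_1+2(\partial_t\kappa)u_2$, and $b_k$ is defined in the same way with $B$ instead of $\kappa$. We work with
\[
e=\sum_{k=1}^3\langle\kappa u_k,u_k\rangle,\qquad d=\sum_{k=1}^3\norm{(u_k)_\ta}_\Gamma^2,\qquad z=\sum_{k=1}^3\norm{u_k}_{H^{3-k}}^2 .
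\]
In contrast to \cite{NS}, the index $k=0$ is omitted, so that these quantities vanish on static fields. Every term in $f_k$ and $b_k$ contains at least two factors $u_j$ with $j\ge1$. The embeddings $H^2\hookrightarrow L^\infty$ and $H^1\hookrightarrow L^4$ and the trace theorem thus yield
\begin{equation}\label{eq:errors}
\norm{\partial_tf_k}+\norm{f_k}_{H^{3-k}}+\norm{b_2}_{H^{1/2}(\Gamma)}+\norm{b_3}_\Gamma\lesssim z\lesssim\delta z^{1/2}.
\end{equation}

\subsection*{Rays}
The matrix $\kappa_0(x)^{-1}L(\xi)$ has a double eigenvalue $0$, and its other eigenvalues have modulus comparable to $|\xi|$. Hence
\[
\Sigma=\{(x,\xi)\in\overline\Omega\times\R^3\mid\det(\kappa_0(x)-L(\xi))=0\}
\]
is compact. For $(x,\xi)\in\Sigma$, let $\cV(x,\xi)\subseteq\R^3\times\R^3$ be the convex hull of the vectors
\[
\big((L_jv\cdot v)_j,\ (\partial_j\kappa_0(x)v\cdot v)_j\big)\quad\text{with }v\in\R^6,\ \kappa_0(x)v=L(\xi)v,\ \kappa_0(x)v\cdot v=1.
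\]
The first component is a multiple of the Poynting vector of the polarization $v$.

\begin{Definition}
A \emph{ray} is a Lipschitz curve $\gamma=(x,\xi)$ in $\Sigma$ with $\dot\gamma\in\cV(\gamma)$ almost everywhere. Its length is the length of its parameter interval. The medium is \emph{nontrapping} in $\overline\Omega$ if the lengths of all rays are bounded.
\end{Definition}

Rays are never reflected. A point of $\Sigma$ is \emph{regular} if the eigenvalue $1$ of $\kappa_0^{-1}L$ continues to an eigenvalue $\tau(x,\xi)$ of constant multiplicity in a neighborhood. There $\tau$ is $C^3$, and first order perturbation theory shows that $\cV$ only contains the Hamiltonian vector field $V=(\nabla_\xi\tau,-\nabla_x\tau)$. A ray is regular if all its points are.

The medium is \emph{non-birefringent} if $\epsilon_0=\phi\mu_0$ for a scalar function $\phi$. Then all points are regular, with $\tau=|\xi|_g$ for the \emph{optical metric} $g$ given by $g^{-1}=\mu_0/(\phi\det\mu_0)$. The rays are the unit speed solutions of the geodesic equation of $g$ that lie in $\overline\Omega$. By compactness, nontrapping then means that no geodesic stays in $\overline\Omega$ for all times.

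\begin{Lemma}\label{lem:mult}
Condition \eqref{eq:mult} implies that the medium is nontrapping.
\end{Lemma}
\begin{proof}
Along a ray, the derivative of the bounded function $(x-x_0)\cdot\xi$ is a convex combination of the numbers $L(\xi)v\cdot v+((x-x_0)\cdot\nabla)\kappa_0v\cdot v\ge\overline\eta$.
\end{proof}

\section{Main results for the nonlinear problem}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let the medium be nontrapping in $\overline\Omega$. Then there are constants $M,\omega,r>0$ such that for all compatible data with $\norm{u^{(0)}}_{H^3}\le r$ the solution $u\in G^3$ of \eqref{eq:maxwell} exists for all $t\ge0$ and satisfies
\begin{equation}\label{eq:decay}
\tnorm{u(t)-u_\infty}\le M\e^{-\omega t}\norm{u^{(0)}-u_\infty}_{H^3}.
\end{equation}
Here $u_\infty\in H^3$ is the only field in $\cN$ with $|u_\infty|\le\delta_0$ and $\Pi\Theta(u_\infty)=\Pi\Theta(u^{(0)})$. In particular, $u_\infty=0$ for charge-free data.
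\end{Theorem}

By Lemma~\ref{lem:mult} this result contains Theorem~3.1 of \cite{NS}. The following converse is proved in Section~\ref{sec:linear}.

\begin{Theorem}\label{thm:converse}
Assume that one of the following conditions holds.
\begin{enumerate}
\item[a)] There are arbitrarily long regular rays with $x(t)\in\Omega$ for all $t$.
\item[b)] The medium is non-birefringent and not nontrapping in $\overline\Omega$.
\end{enumerate}
Then there is $c>0$ such that for all $T,r>0$ one finds charge-free data with compact support in $\Omega$ and $0<\norm{u^{(0)}}_{H^3}\le r$ whose solution exists on $[0,T]$ and satisfies $\norm{u(T)}_{H^3}\ge c\norm{u^{(0)}}_{H^3}$.
\end{Theorem}

\begin{Corollary}\label{cor:iff}
For a non-birefringent medium the following are equivalent.
\begin{enumerate}
\item[a)] No geodesic of the optical metric stays in $\overline\Omega$ for all times.
\item[b)] The conclusion of Theorem~\ref{thm:main} holds.
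\item[c)] There is a function $\varpi(t)\to0$ such that $\norm{u(t)}_{H^3}\le\varpi(t)\norm{u^{(0)}}_{H^3}$ for all $t\ge0$ and all sufficiently small, compatible, charge-free data.
\end{enumerate}
\end{Corollary}

For instance, let $\Omega=B(0,R)$, $\mu=I$ and $\epsilon=(4(1+|x|^2)^{-2}+|E|^2)I$. Then $g$ is the metric of the round sphere, and uniform decay holds exactly for $R<1$, whereas \eqref{eq:mult} requires $R<1/\sqrt3$. For $\epsilon_0=\e^{kx_1}I$ and $\mu_0=\e^{-kx_1}I$ the rays are straight lines, so that Theorem~\ref{thm:main} applies on every domain, while \eqref{eq:mult} fails for large $k$.

Theorem~\ref{thm:main} rests on three propositions, in which $\delta$ is sufficiently small and $0\le s\le t<T_*$. Only the second one involves the rays. The other two are variants of Propositions~3.2 and~3.4 in \cite{NS} that allow for charges. They are shown in Section~\ref{sec:regularity}.

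\begin{Proposition}\label{prop:energy}
We have $e(t)+c\int_s^td\le e(s)+C\int_s^tz^{3/2}$.
\end{Proposition}

\begin{Proposition}\label{prop:obs}
If the medium is nontrapping, then
\[
\int_s^te\lesssim\int_s^td+\sup_{[s,t]}e+\int_s^tz^2 .
\]
\end{Proposition}

\begin{Proposition}\label{prop:reg}
We have $z(t)\lesssim e(t)\lesssim z(t)\lesssim\norm{Lu(t)}_{H^2}^2$ and
\begin{equation}\label{eq:cauchy}
\norm{u(t)-u(s)}_{H^3}\lesssim z(t)^{1/2}+z(s)^{1/2}+\int_s^tz^{1/2}.
\end{equation}
\end{Proposition}

\begin{Remark}\label{rem:finite}
Propositions~\ref{prop:energy} and~\ref{prop:reg} give $z(t)\lesssim\e^{Ct}\norm{u^{(0)}}_{H^3}^2$. Hence, without any condition on the rays, sufficiently small solutions exist on a given interval $[0,T]$ and satisfy $\tnorm{u(t)}\le C_T\norm{u^{(0)}}_{H^3}$. For linear laws no smallness is needed, by scaling.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
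Propositions~\ref{prop:energy} and~\ref{prop:reg} imply $\sup_{[s,t]}e+\int_s^td\lesssim e(s)+\delta\int_s^te$. We insert this bound into Proposition~\ref{prop:obs} and fix $\delta$ so small that the error terms are absorbed. It follows that
\[
e(t)+\int_s^te\le Ce(s),\qquad 0\le s\le t<T_*.
\]
Hence $(t-s)e(t)\le C\int_s^te\le C^2e(s)$, so that $e$ is at least halved in time $2C^2$. We obtain $\omega>0$ with
\begin{equation}\label{eq:zdecay}
z(t)^{1/2}\lesssim\e^{-\omega t}\norm{Lu^{(0)}}_{H^2},\qquad 0\le t<T_*.
\end{equation}
Now \eqref{eq:cauchy} with $s=0$ gives $\tnorm{u(t)}\lesssim r$. For small $r$ this is less than $\delta/2$, and so $T_*=\infty$.

By \eqref{eq:cauchy} and \eqref{eq:zdecay}, $u(t)$ converges in $H^3$ to a field $u_\infty$ with $Lu_\infty=0$ and $\cB(u_\infty)=0$. Then $\int_\Gamma L(\nu)u_\infty\cdot u_\infty\dd\sigma=0$, so that $u_\infty\in\cN$ by \eqref{eq:diss} and \eqref{eq:jump}. The same two estimates yield \eqref{eq:decay}, because $Lu^{(0)}=L(u^{(0)}-u_\infty)$. Conservation gives $\Pi\Theta(u_\infty)=\Pi\Theta(u^{(0)})$. If $v\in\cN$ also satisfies this identity and $|v|\le\delta_0$, then $0=\langle\Theta(v)-\Theta(u_\infty),v-u_\infty\rangle\ge c\norm{v-u_\infty}^2$.
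\end{proof}

\section{High frequency inequality}\label{sec:high}

In this section, norms of time dependent functions are taken over all $t\in\R$. For a real symmetric Lipschitz matrix $\kappa(t,x)$ we put $P_\kappa w=\partial_t(\kappa w)+Lw$. No boundary condition is imposed in the next result.

\begin{Proposition}\label{prop:high}
Let the medium be nontrapping. There are $h_0,\delta_1>0$ such that
\[
\norm{w}\lesssim\norm{P_\kappa w}+\norm{w_\ta}_\Gamma
\]
whenever $\norm{\kappa-\kappa_0}_{W^{1,\infty}(\R\times\Omega)}\le\delta_1$, $0<h\le h_0$, and the time frequencies of $w\in L^2(\R,H^1(\Omega))$ have modulus in $[\frac1{2h},\frac2h]$.
\end{Proposition}

\subsection*{Semiclassical measures and charts}
Let $D=-i\nabla$ and $h=h_n\to0$, and let $(v_n)$ be bounded in $L^2(\R\times\R^3)^6$. For a subsequence there is a positive semidefinite matrix $\fm$ of finite Radon measures in $(x,\tau,\xi)$ such that
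\[
\langle\phi Kv_n,v_n\rangle\to\int k\,\tr(\phi\dd\fm),\qquad K=k(ih\partial_t,hD),
\]
for all matrix functions $\phi\in C_c(\R^3)$ and Schwartz functions $k$. The measure transforms under changes of the space variables as a measure on the cotangent bundle. See \cite{GMMP} and Section~1 of \cite{GL}; the variable $t$ is simply integrated out here.

Young's inequality, applied to the integral kernels, gives the operator bounds
\begin{equation}\label{eq:comm}
\norm{\partial_t[\kappa,K]}\lesssim\norm{\nabla_{t,x}\kappa}_\infty,\qquad
[\kappa_0,K]=ih\sum_j\partial_j\kappa_0\,(\partial_{\xi_j}k)(ih\partial_t,hD)+o(h).
\end{equation}
They remain true if $K$ acts only in some of the variables, including $t$ for the first bound. The coefficients are tacitly extended to the whole space, with comparable norms.

Let $x=\Phi(y)$ be an orientation preserving chart in which $\Omega$ is given by $y_3>0$, and let $J=\Phi'$. We replace $E$ by $J^\top E\circ\Phi$ and $\epsilon$ by $(\det J)J^{-1}(\epsilon\circ\Phi)J^{-\top}$, and likewise for $H$ and $\mu$. This preserves the form of $P_\kappa$ and the energy. We write $y=(y',y_3)$, and $\eta=(\eta',\eta_3)$ for the dual variable. For $v=(E,H)$ we set $v'=(E_1,E_2,H_1,H_2)$ and $v''=(E_3,H_3)$. Note that $|L_3v|=|v'|$ and $(L_3v)''=0$, and that $L_1$ and $L_2$ interchange the primed and the doubly primed components.

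The next lemma says that small tangential traces stay small in a layer of width $O(h)$. It holds regardless of the multiplicity of the characteristics.

\begin{Lemma}\label{lem:layer}
Let $\kappa_n\ge cI$ be bounded in $W^{1,\infty}$. Let $v_n\in H^1(\{y_3>0\})$ be such that $v_n$ and $P_{\kappa_n}v_n$ are bounded in $L^2$ and $v_n'|_{y_3=0}\to0$ in $L^2$. For $b\in C_c^\infty(\{(\tau,\eta')\mid\tau\neq0\})$ and $R>0$ we then have
\[
\sup_{0\le y_3\le Rh}\norm{b(ih\partial_t,hD')v_n'(\cdot,y_3)}_{L^2(\R^3)}\to0.
\]
\end{Lemma}

\begin{proof}
Put $W=b(ih\partial_t,hD')v_n$ and $F=P_{\kappa_n}W$. By \eqref{eq:comm}, $F$ is bounded in $L^2$. Let $|\cdot|_2$ be the $L^2$-norm in $(t,y')$ for fixed $y_3$. The doubly primed rows of the equation give $|\partial_t(\kappa_nW)''|_2\lesssim|F|_2+h^{-1}|W'|_2$. We pair with $\partial_t^{-1}W''$, whose norm is $O(h)|W''|_2$, and use the positivity of $\kappa_n$. This yields
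\[
|W''|_2\lesssim|W'|_2+h|F|_2 .
\]
Solving the equation for $L_3\partial_3W$, we infer $|\partial_3W'|_2\lesssim h^{-1}|W'|_2+|F|_2$. Gronwall's inequality bounds the supremum by $C_R\big(|W'(0)|_2+h^{1/2}\norm{F}\big)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Otherwise there are $h=h_n\to0$, $\kappa_n\to\kappa_0$ in $W^{1,\infty}$, and $w_n$ as in the statement with
\[
\norm{w_n}=1,\qquad\norm{P_nw_n}+\norm{(w_n)_\ta}_\Gamma\to0,\qquad\text{where }P_n=P_{\kappa_n}.
\]
Let $\fm$ be a measure of $(\tilde w_n)$. It is carried by $x\in\overline\Omega$ and $\frac12\le|\tau|\le2$.

1) \emph{We have $\fm\ne0$.} We split $w_n=w_n^\circ+\nabla\varphi_n$ as in Lemma~\ref{lem:tail}. The field $\Psi_n=\partial_t^{-1}\nabla\varphi_n$ takes values in $\cN$ and has norm at most $2h$. Because of $\Pi L=0$,
\[
\langle\kappa_nw_n,\nabla\varphi_n\rangle=-\langle P_nw_n,\Psi_n\rangle\to0.
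\]
Since $\norm{Lw_n}\lesssim h^{-1}$, Lemma~\ref{lem:tail} shows that the part of $\widetilde{w_n^\circ}$ with frequencies $|hD|>R$ has norm $O(R^{-1/2})$. Let $k\in C_c^\infty(\R^3,[0,1])$ be equal to $1$ on $B(0,R)$. Then
\[
c\le\langle\kappa_nw_n,w_n\rangle\le\norm{k(hD)(\kappa_0\tilde w_n)}+CR^{-1/2}+o(1).
\]
For large $R$, \eqref{eq:comm} thus gives $\liminf\norm{k(hD)\tilde w_n}>0$, and hence $\fm\neq0$.

2) \emph{Localization.} For $k\in C_c^\infty$ one has $\norm{K(f\sigma)}\lesssim h^{-1/2}\norm{f}_\Gamma$, by duality and the trace inequality. So \eqref{eq:jump} implies $K\,ihP_n\tilde w_n\to0$, and therefore
\begin{equation}\label{eq:loc}
p\,\fm=\fm\,p=0\qquad\text{for }p=\tau\kappa_0(x)-L(\xi).
\end{equation}
In particular, $(x,\xi/\tau)\in\Sigma$ on $\supp\fm$, which is thus compact.

3) \emph{Transport.} We claim that all scalar $a\in C^1(\R^7)$ satisfy
\begin{equation}\label{eq:transport}
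\int\tr\Big(\big(L(\nabla_xa)+\tau\,\nabla_\xi a\cdot\nabla_x\kappa_0\big)\dd\fm\Big)=0.
\end{equation}
The matrix in the integrand is the Poisson bracket of $a$ and $p$. A change of coordinates conjugates $p$, and the terms with derivatives of the conjugating matrices vanish by \eqref{eq:loc}. So we can work in a boundary chart; in the interior the argument is the same, without boundary terms. By density in $C^1$ on compact sets, it suffices to take
\[
a=\phi(y)\,b(\tau,\eta')\,\psi(\eta_3)
\]
with $\phi\in C_c^\infty$ supported in the chart, $b$ as in Lemma~\ref{lem:layer}, and $\hat\psi\in C_c^\infty(\R)$. Let $A=\phi K$ for $k=b\psi$. Let $v_n=\chi w_n$, where the cutoff $\chi$ is supported in the chart and equals $1$ near $\supp\phi$. Since $P_n^*=-P_n+\partial_t\kappa_n$, we have
\begin{equation}\label{eq:pairing}
\langle[P_n,A]\tilde v_n,\tilde v_n\rangle=-\langle A\tilde v_n,P_n\tilde v_n\rangle-\langle P_n\tilde v_n,A^*\tilde v_n\rangle+\langle(\partial_t\kappa_n)A\tilde v_n,\tilde v_n\rangle.
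\end{equation}
Here $[P_n,A]=L(\nabla\phi)K+\phi\,\partial_t[\kappa_n,K]$. We apply the first part of \eqref{eq:comm} to $\kappa_n-\kappa_0$ and the second one to $\kappa_0$ and the symbol $\tau k$. It follows that the left-hand side of \eqref{eq:pairing} tends to the integral in \eqref{eq:transport}.

The last term in \eqref{eq:pairing} tends to $0$. In the other two we insert
\[
P_n\tilde v_n=\chi\widetilde{P_nw_n}+L(\nabla\chi)\tilde w_n+L_3v_n|_{y_3=0}\otimes\delta_{y_3=0}.
\]
The first summand tends to $0$ in $L^2$. The second one is bounded and supported away from $\supp\phi$, and so it contributes $o(1)$. The third one pairs a null sequence in $L^2(\R^3)$ with the traces of $A\tilde v_n'$ and $A^*\tilde v_n'$. Since $\hat\psi$ has compact support, these traces are averages over $0\le y_3\le Rh$ of the functions in Lemma~\ref{lem:layer}, applied to $v_n$ and to $\bar\phi v_n$. They tend to $0$, and \eqref{eq:transport} follows.

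4) \emph{Construction of rays.} Let $m=\tr(\kappa_0\fm)$, and write $\fm=Qm$. By \eqref{eq:loc}, for $m$-almost every point $\operatorname{Re}Q$ is a convex combination of matrices $v\otimes v$ with real $v\in\ker p$ and $\kappa_0v\cdot v=1$. Equation \eqref{eq:transport} says that $\div(Ym)=0$ for the bounded Borel field
\[
Y=\big((\tr L_jQ)_j,\ 0,\ (\tau\tr\partial_j\kappa_0Q)_j\big).
\]
We normalize $m$ and apply the superposition principle, Theorem~8.2.1 in \cite{AGS}. For each $T>0$ it provides a probability measure on the absolutely continuous solutions of $\dot\rho=Y(\rho)$ on $[0,T]$ whose time marginals all equal $m$. Almost every such curve $\rho=(x,\tau,\xi)$ stays in $\supp m$ and, by Fubini's theorem, meets a given $m$-null set only for a null set of times. Since $\tau$ is constant along it, $(x,\xi/\tau)$ is a ray of length $T$. This contradicts nontrapping.
\end{proof}

\section{Proof of Proposition \ref{prop:obs}}\label{sec:obs}

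Bounded frequencies are handled by unique continuation. We use the following result, see \cite{Lei} or \cite{EY}. If $\epsilon_0,\mu_0\in C^2(\R^3)$ are symmetric and positive definite and $\tau\ne0$, then a solution $w\in L^2_{\mathrm{loc}}(\R^3)$ of $Lw=i\tau\kappa_0w$ that vanishes on a nonempty open set is zero.

\begin{Lemma}\label{lem:low}
For $R>0$, $\tau\in[-R,R]$ and $w\in H^1(\Omega)$ we have
\[
\norm{w}\le C_R\big(\norm{Lw-i\tau\kappa_0w}+\norm{w_\ta}_\Gamma+\norm{\Pi\kappa_0w}\big).
\]
\end{Lemma}

\begin{proof}
Otherwise there are $\tau_n\to\tau$ and $w_n\rightharpoonup w$ in $L^2$ with $\norm{w_n}=1$ for which the bracket tends to $0$. By Lemma~\ref{lem:tail}, $w_n^\circ\to w^\circ$ in $L^2$. Since $w_n-w_n^\circ\in\cN$, we get $c\le\langle\kappa_0w_n,w_n\rangle\to\langle\kappa_0w,w^\circ\rangle$, and thus $w\ne0$. Moreover, $\Pi\kappa_0w=0$ and $L\tilde w=i\tau\kappa_0\tilde w$ on $\R^3$, by \eqref{eq:jump}. For $\tau\neq0$ this contradicts unique continuation. For $\tau=0$ we have $w\in\cN$, so that $\langle\kappa_0w,w\rangle=0$, which is again impossible.
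\end{proof}

\begin{Lemma}\label{lem:global}
Let the medium be nontrapping. There is $\delta_2>0$ with the following property. Let $\kappa$ be real and symmetric with
\[
\norm{\kappa-\kappa_0}_{W^{1,\infty}(\R\times\Omega)}\le\delta_2,\qquad\norm{\partial_t\kappa(t)-\partial_t\kappa(s)}_{L^\infty}\le\delta_2|t-s|^{1/2}.
\]
Then, with norms over $t\in\R$, all $w\in L^2(\R\times\Omega)\cap H^{-1}(\R,H^1(\Omega))$ satisfy
\[
\norm{w}\lesssim\norm{P_\kappa w}+\norm{w_\ta}_\Gamma+\norm{\Pi\kappa w}.
\]
\end{Lemma}

\begin{proof}
Let $\Delta_j$ be the Littlewood--Paley operators in time, with kernels $k_j(t)=2^jk(2^jt)$ and frequencies $2^{j-1}\le|\tau|\le2^{j+1}$. We fix $j_0\ge0$ with $2^{-j_0}\le h_0$. We have $P_\kappa\Delta_jw=\Delta_jP_\kappa w+\partial_t[\kappa,\Delta_j]w$, where
\[
\partial_t[\kappa,\Delta_j]w(t)=\partial_t\kappa(t)\Delta_jw(t)+\int k_j'(t-s)(\kappa(t)-\kappa(s))w(s)\dd s.
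\]
We insert $\kappa(t)-\kappa(s)=(t-s)\partial_t\kappa(t)+O(\delta_2|t-s|^{3/2})$. The kernels $tk_j'(t)$ again define uniformly bounded multipliers supported in the dyadic annuli, and the remainder has norm $O(\delta_22^{-j/2}\norm{w})$. Hence $\sum_{j\ge0}\norm{\partial_t[\kappa,\Delta_j]w}^2\lesssim\delta_2^2\norm{w}^2$, and Proposition~\ref{prop:high} yields
\[
\sum_{j>j_0}\norm{\Delta_jw}^2\lesssim\norm{P_\kappa w}^2+\norm{w_\ta}_\Gamma^2+\delta_2^2\norm{w}^2.
\]
For $S=I-\sum_{j>j_0}\Delta_j$ we have $P_{\kappa_0}Sw=SP_\kappa w+S\partial_t((\kappa_0-\kappa)w)$, and $S\partial_t$ is bounded. Lemma~\ref{lem:low} and Plancherel's theorem thus give
\[
\norm{Sw}\lesssim\norm{P_\kappa w}+\norm{w_\ta}_\Gamma+\norm{\Pi\kappa w}+\delta_2\norm{w}.
\]
The constants do not depend on $\delta_2\le\delta_1$, so the terms with $\delta_2$ can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obs}]
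We may assume that $t-s>4$. We choose smooth cutoffs with derivatives bounded uniformly in $s$ and $t$: $\chi_1$ is supported in $(s,t)$ and equals $1$ on $[s+1,t-1]$, and $\chi$ is supported in the latter interval and equals $1$ on $[s+2,t-2]$. Agmon's inequality $\norm{f}_{L^\infty}^2\lesssim\norm{f}_{H^1}\norm{f}_{H^2}$ yields $\norm{u_1(t')-u_1(s')}_{L^\infty}\lesssim\delta|t'-s'|^{1/2}$. So $\kappa=\kappa_0+\chi_1(\kappa(u)-\kappa_0)$ satisfies the hypotheses of Lemma~\ref{lem:global} for small $\delta$.

For $k\in\{1,2,3\}$, the function $w=\chi u_k$ belongs to $H^{-1}(\R,H^1(\Omega))$ because $u_{k-1}\in C_tH^1$. By \eqref{eq:derived},
\[
P_\kappa w=\chi'\kappa u_k-\chi\partial_tf_k,\qquad\Pi\kappa w=-\chi\Pi f_k.
\]
Lemma~\ref{lem:global} and \eqref{eq:errors} now give the asserted bound for $\int\chi^2e$. The remaining part of the integral is at most $4\sup_{[s,t]}e$.
\end{proof}

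\section{The autonomous linear case and trapped waves}\label{sec:linear}

We derive Theorem~\ref{thm:converse} from a result on the linearized problem
\begin{equation}\label{eq:lin}
\kappa_0\partial_tw+Lw=0,\qquad B_0w=0\ \text{ on }\Gamma.
\end{equation}
Its energy $\langle\kappa_0w,w\rangle$ does not increase. By Proposition~4.12 of \cite{NS} or Theorem~1.2 of \cite{CE}, solutions with $\div(\kappa_0w)=0$ satisfy the estimate for the full trace
\begin{equation}\label{eq:trace}
\int_0^T\norm{w}_\Gamma^2\dd t\le C_T\norm{w(0)}^2.
\end{equation}

\begin{Proposition}\label{prop:packet}
Let $T>0$ and let $\gamma\colon[-1,T+1]\to\Sigma$ be a ray. Assume that $\gamma$ is regular and lies over $\Omega$, or that the medium is non-birefringent. Then \eqref{eq:lin} has a real solution $w\in G^3$ with $0\ne\kappa_0w(0)\in LC_c^\infty(\Omega)^6$ and $\norm{w(T)}_{H^3}\ge c\norm{w(0)}_{H^3}$, where $c>0$ does not depend on $T$ and $\gamma$.
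\end{Proposition}

\begin{proof}
1) \emph{Wave packets.} Let $\gamma(0)=(x_0,\xi_0)$, and choose $v_0$ with $\kappa_0(x_0)v_0=L(\xi_0)v_0$ and $\kappa_0(x_0)v_0\cdot v_0=1$. We take balls $B(x_n,\ell_n)\subseteq\Omega$ shrinking to $x_0$, numbers $h=h_n=o(\ell_n)$, and $\chi\in C_c^\infty(B(0,1))$ with $L^2$-norm $1$. Put
\[
\Psi_n=\ell_n^{-3/2}\chi\big((x-x_n)/\ell_n\big)\e^{ix\cdot\xi_0/h}v_0,\qquad\mathcal A=\kappa_0^{-1}L(hD).
\]
Let $w_n$ solve \eqref{eq:lin}, that is $ih\partial_tw_n=\mathcal Aw_n$, with $w_n(0)=\mathcal A\Psi_n$. Then $\norm{w_n(0)}_{H^3}\le Ch^{-3}$ with $C$ independent of $T$ and $\gamma$, and $\mathcal A^j\Psi_n-\Psi_n\to0$ in $L^2$ for $j\le2$. The function $w_n^\flat=(ih\partial_t-1)w_n$ is a solution with $w_n^\flat(0)\to0$. Energy decay, Remark~\ref{rem:finite}, interpolation and \eqref{eq:trace} yield on $[0,T+1]$
\begin{equation}\label{eq:bounds}
\begin{gathered}
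\norm{w_n}+h\norm{w_n}_{H^1}\lesssim1,\qquad\norm{w_n^\flat}+h\norm{w_n^\flat}_{H^1}\to0,\\
\textstyle\int\norm{w_n}_\Gamma^2\dd t\lesssim1,\qquad\int\norm{w_n^\flat}_\Gamma^2\dd t\to0.
\end{gathered}
\end{equation}

Now let $\fm$ be a semiclassical measure of $(\tilde w_n)$ in the variables $(t,x,\xi)$, defined by operators $\phi(t,x)k(hD)$. From \eqref{eq:bounds} and \eqref{eq:surface} applied to $\nabla\tilde w_n$ we see that no mass escapes to $|\xi|=\infty$. So we may also use symbols that do not decay in $\xi$. As in \eqref{eq:loc}, $(\kappa_0-L(\xi))\fm=0$. Hence $m=\tr(\kappa_0\fm)=m_t\dd t$ for measures $m_t$ on $\Sigma$ of mass at most $1$. We put $m_t=\delta_{\gamma(t)}$ for $-1<t<0$, and we will show that
\begin{equation}\label{eq:goal}
m_t=\delta_{\gamma(t)}\quad\text{for almost all }t\in(-1,T+1).
\end{equation}

2) \emph{Propagation in the interior.} For $v\in C^1_tL^2\cap C_tH^1$ we have
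\begin{equation}\label{eq:green}
\frac{\mathrm d}{\mathrm dt}\langle\kappa_0v,w_n\rangle=\langle P_{\kappa_0}v,w_n\rangle-\int_\Gamma L(\nu)v\cdot\overline{w_n}\dd\sigma.
\end{equation}
Write $\cD a=\kappa_0\partial_ta+L(\nabla_xa)+\nabla_\xi a\cdot\nabla_x\kappa_0$ and $\dot a=\partial_ta+V\cdot\nabla_{x,\xi}a$. At regular points, $\tr(\cD a\dd\fm)=\dot a\dd m$. We take $v=\phi k(hD)\tilde w_n$ with $\phi$ supported in $(-1,T+1)\times\Omega$, and integrate over $t\ge0$. By \eqref{eq:comm} and $w_n^\flat\to0$, the limit is $\int\tr(\cD a\dd\fm)=-a(0,\gamma(0))$ for $a=\phi k$. The term $a(0,\gamma(0))$ equals the integral of $\dot a$ over the negative times. By density,
\begin{equation}\label{eq:interior}
\int\dot a\dd m=0
\end{equation}
for all $a\in C_c^1$ supported over $\Omega$ and near regular points.

Suppose that \eqref{eq:goal} is known up to a time $t_*\ge0$, and that $x(t_*)\in\Omega$. Since $V$ is Lipschitz, the function $q(t,\rho)=\e^{-Ct}|\rho-\gamma(t)|^2$ satisfies $\dot q\le0$ near $\gamma$ for large $C$. Let $f$ be smooth and nonincreasing with $f(0)=1$ and $f=0$ on $[1,\infty)$. By \eqref{eq:interior}, $\int f(q/\alpha)\dd m_t$ does not decrease near $t_*$, for all small $\alpha>0$. Letting $\alpha\to0$, we see that \eqref{eq:goal} extends beyond $t_*$. This settles the first case. It remains to consider a non-birefringent medium and $x(t_*)\in\Gamma$.

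3) \emph{The transport equation at the boundary.} We use a chart $\Phi(y)=\Phi(y',0)+y_3n_g(y')$ near $x(t_*)$, with the inner $g$-unit normal $n_g$. In this chart $\kappa_0$ and $g$ are $C^2$, and $g^{33}=1$, $g^{31}=g^{32}=0$ for $y_3=0$. We take for $V$ the Hamiltonian field of $\frac12|\eta|_g^2$, which agrees with the previous one on $\Sigma$. Let $\fn$ be a semiclassical measure in $(t,y',\eta')$ of the full traces of $w_n$, extended by $0$ to $t<0$. We set
\[
\fd=-\tr(L_3\fn),\qquad\fp=\tr\big((\kappa_0-L(\eta',0))\fn\big).
\]
These measures represent the absorbed energy and the radiation pressure.

Let $A=\phi(t,y)b(hD')$ with test functions $\phi$ and $b$. We apply \eqref{eq:green} to $v=Aw_n$ and to $v=A\,hD_3w_n$, where $w_n$ is cut off outside a neighborhood of $\supp\phi$. In the second case we use
\begin{gather*}
P_{\kappa_0}hD_3w_n=\partial_3\kappa_0\,(w_n+w_n^\flat),\\
L_3hD_3w_n=\kappa_0(w_n+w_n^\flat)-L(hD',0)w_n .
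\end{gather*}
The zero extension of $hD_3w_n$ differs from $hD_3\tilde w_n$ by $h$ times a bounded surface density, which does not contribute in the limit. By \eqref{eq:comm} and \eqref{eq:bounds} we arrive at
\begin{equation}\label{eq:boundary}
\int\dot a\dd m=\int a_0\dd\fd-\int a_1\dd\fp
\end{equation}
for $a=a_0+a_1\eta_3$. By density, $a_0$ and $a_1$ can be any $C^1_c$-functions of $(t,y,\eta')$.

The range of the density of $\fn$ consists of vectors $v$ with
\begin{equation}\label{eq:constraints}
B_0v=0,\qquad\big((\kappa_0-L(\eta',0))v\big)''=0.
\end{equation}
The second relation determines $v''$ from $v'$. By \eqref{eq:diss}, $\fd$ is nonnegative and has the same null sets as $\fn$. Taking $a_1=0$ in \eqref{eq:boundary}, we infer that
\begin{equation}\label{eq:supp}
\supp\fn\text{ is contained in the projection of }\supp m\text{ along }\eta_3.
\end{equation}
In particular, $|\eta'|_g\le1$ on $\supp\fn$. We next claim that
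\begin{equation}\label{eq:pressure}
\fp\ge0,\text{ and $\fd$ vanishes on every open set on which $\fp$ vanishes}.
\end{equation}
At a fixed point, a linear change of $y'$ and a rescaling of $E$ and $H$ reduce to $\kappa_0=I$ and $\eta'=(s,0)$ with $0\le s\le1$. For $v=(E,H)$ as in \eqref{eq:constraints} we then have $|E_3|=s|H_2|$ and $|H_3|=s|E_2|$, and
\[
(I-L(\eta',0))v\cdot\bar v=|v'|^2-|v''|^2\ge|E_1|^2+|H_1|^2.
\]
If this form vanishes, so does $L_3v\cdot\bar v=2\operatorname{Re}(E_1\bar H_2-E_2\bar H_1)$. This proves \eqref{eq:pressure}.

A polynomial in $\eta_3$ can be divided by $|\eta|_g^2-1$, and multiples of this function satisfy $\dot a=0$ on $\Sigma$. Approximating by polynomials in $C^1$, we extend \eqref{eq:boundary} to all $a\in C^1_c$, where now
\[
a_0=\frac{a(\eta_*)+a(-\eta_*)}2,\qquad a_1=\frac{a(\eta_*)-a(-\eta_*)}{2\eta_*},\qquad\eta_*=(1-|\eta'|_g^2)^{1/2}.
\]
Here $a$ is regarded as a function of $\eta_3$ at $y_3=0$, and $a_1=\partial_{\eta_3}a(0)$ if $\eta_*=0$.

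4) \emph{Passing a point of contact.} Let $I=(t_*-\varrho,t_*+\varrho)$ with a small $\varrho>0$. From \eqref{eq:green} with $v=aw_n$ we get $\int\dot a\dd m\ge0$ for all test functions $a=a(t,x)\ge0$. This gives finite speed of propagation, so that $m_t$ is carried by $|x-x(t_*)|\le C\varrho$ for $t\in I$. In view of \eqref{eq:supp}, no cutoff in $y$ is needed in \eqref{eq:boundary} on $I$. Since $\fd,\fp\ge0$, we obtain the following principle.
\begin{itemize}
\item[($*$)] If $0\le a\in C^1$, $a_1\le0$ on $\supp\fn$, and $\dot a\le Ca$ on $\supp m$, then $\e^{-Ct}\int a\dd m_t$ does not increase on $I$.
\end{itemize}

Let $\zeta=\dot y_3=\sum_jg^{3j}\eta_j$, which equals $\eta_3$ for $y_3=0$. Denote the values along $\gamma$ by $y(t)$, $\eta'(t)$ and $\zeta(t)$, and put
\[
X=(y-y(t),\eta'-\eta'(t)),\qquad Z=\zeta-\zeta(t).
\]
As $(y,\eta',\zeta)$ are coordinates in which $V$ is Lipschitz, we have $|\dot X|+|\dot Z|\le C_0(|X|+|Z|)$ with $C_0$ independent of $\varrho$. We assume that $12C_0\varrho\le1$.

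Let $\vartheta$ decrease linearly from $2$ to $1$ on $I$. For $\alpha>0$ set $X_\alpha=(|X|^2+\alpha^2)^{1/2}$ and $F=\vartheta X_\alpha-Z$. Where $F>0$ we have $|Z|\le2X_\alpha+F$, and hence
\[
\dot F\le(\vartheta'+6C_0)X_\alpha+2C_0F\le2C_0F.
\]
The function $a=(F_+)^2$ does not increase in $\eta_3$ at $y_3=0$, and $\int a\dd m_t\le4\alpha^2$ for $t<t_*$. Applying ($*$) and letting $\alpha\to0$, we obtain $Z\ge|X|\ge0$ on $\supp m$.

Next, $a=((y_3(t)-y_3)_+)^2$ satisfies $a_1=0$ and $\dot a=-2(y_3(t)-y_3)_+Z\le0$ on $\supp m$. By ($*$), $y_3\ge y_3(t)$ on $\supp m$. Because the ray stays in $\overline\Omega$, \eqref{eq:supp} shows that $y_3(t)=0$ on $\supp\fn$. Such a time is a minimum of $y_3(\cdot)$, so that
\[
\zeta(t)=0\quad\text{and}\quad Z=\eta_3\qquad\text{over }\supp\fn.
\]
Therefore $a=|X|^2+Z^2$ has $a_1=0$ on $\supp\fn$, and ($*$) gives $m_t=M(t)\delta_{\gamma(t)}$ on $I$ for some function $M$. For $a=\theta(t)Z$ with $\theta\in C_c^1(I)$, formula \eqref{eq:boundary} now reads $\int\theta\dd\fp=0$. So $\fd=0$ over $I$ by \eqref{eq:pressure}, and $a=\theta(t)$ shows that $M$ is constant. Hence \eqref{eq:goal} extends beyond $t_*$, and it thus holds on the whole interval.

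5) \emph{Conclusion.} Since the energy does not increase, \eqref{eq:goal} on $(T,T+1)$ implies $\langle\kappa_0w_n(T),w_n(T)\rangle\to1$. With $w_n^\flat(T)\to0$ we get $\norm{Lw_n(T)}\ge ch^{-1}$. Interpolation then gives $\norm{w_n(T)}_{H^3}\ge ch^{-3}$ for large $n$, with $c$ independent of $T$ and $\gamma$. We take for $w$ the real or the imaginary part of $w_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Given $T$, let $w$ be as in Proposition~\ref{prop:packet}. For small $s>0$ we invert $\Theta$ pointwise near $0$ and put $u^s(0)=\Theta^{-1}(s\kappa_0w(0))$. These data are charge-free and have compact support in $\Omega$. Since $\Theta^{-1}$ and its derivative with respect to the field are $C^3$, we have $u^s(0)/s\to w(0)$ in $H^3$. By Remark~\ref{rem:finite} the solutions $u^s$ exist on $[0,T]$ with $\tnorm{u^s}=O(s)$. So $v=u^s/s-w$ solves \eqref{eq:lin} up to errors of size $O(s)$ in $L^2(\Omega)$ and $L^2(\Gamma)$. The energy estimate based on \eqref{eq:diss} gives $v(T)\to0$ in $L^2$, and therefore
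\[
\liminf_{s\to0}\frac{\norm{u^s(T)}_{H^3}}{\norm{u^s(0)}_{H^3}}\ge\frac{\norm{w(T)}_{H^3}}{\norm{w(0)}_{H^3}}\ge c.\qedhere
\]
\end{proof}

\section{A birefringent example}\label{sec:example}

Corollary~\ref{cor:iff} does not extend to all anisotropic media, and neither does any other criterion in terms of $\kappa_0$ and $B_0$. In this section we write $r=|x|$, $\hat x=x/r$, $\xi_r=\xi\cdot\hat x$ and $\ell=|x\times\xi|$.

\begin{Proposition}\label{prop:example}
Let $\Omega=\{\frac12<r<2\}$, $\lambda=I$, $\epsilon_0=I$, and $\mu=S\coloneqq I+(r^{-4}-1)\,\hat x\otimes\hat x$. This medium is not nontrapping.
\begin{enumerate}
\item[a)] For the linear law $\epsilon=I$, the conclusion of Theorem~\ref{thm:main} holds.
\item[b)] For the Kerr law $\epsilon=(1+|E|^2)I$, it fails.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $r=|\xi|=1$ and $\xi_r=0$. The normalized polarizations $(E,H)$ give $\dot x=\xi$ and $\dot\xi=-4(H\cdot x)^2x$, where $(H\cdot x)^2$ ranges over $[0,\frac12]$. So the great circles of the unit sphere are rays.

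a) Let $\mathcal T$ map a vector field to the divergence-free part of its tangential component on each sphere $|x|=r$. This projection is bounded on every $H^k(\Omega)$ and commutes with $S$. It satisfies $\curl\mathcal T=(I-\mathcal T)\curl$, and $\hat x\times\mathcal T F=(I-\mathcal T)(\hat x\times F)$. Hence every solution is the sum of the two solutions
\[
((I-\mathcal T)E,\mathcal TH)\qquad\text{and}\qquad(\mathcal TE,(I-\mathcal T)H).
\]
Since $S$ is the identity on tangential vectors, the first one also solves the system with $\epsilon=\mu=I$, and the second one that with $\epsilon=\mu=S$. These media are non-birefringent, with $|\xi|_g^2=\xi_r^2+r^{-2}\ell^2$ and $|\xi|_g^2=\xi_r^2+r^2\ell^2$, respectively. In the first one the rays are straight. In the second one $\ddot r=-\ell^2r$ and $\dot r^2+r^2\ell^2=1$, so that $\e^{-r}$ is uniformly convex along rays. Both are thus nontrapping. We apply Theorem~\ref{thm:main} to the two parts and add the estimates.

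b) Let $\varphi=(r+x_3)\chi(r)$ with a cutoff $\chi\in C_c^\infty(\frac12,2)$ equal to $1$ near $1$. Then $u^s=(s\nabla\varphi,0)\in\cN$ is a stationary solution, and
\[
\kappa(u^s)=\kappa_0+s^2K,\qquad K=\diag\big(|\nabla\varphi|^2I+2\nabla\varphi\otimes\nabla\varphi,\ 0\big).
\]
Let $\tau_s(x,\xi)$ be the largest eigenvalue of $\kappa(u^s)^{-1}L(\xi)$. It is invariant under rotations about the $x_3$-axis, and
\[
\tau_s=(1+O(s^2))\tau_0,\qquad\tau_0^2=\xi_r^2+\ell^2\max\{r^2,r^{-2}\}.
\]
Put $\ell_3=(x\times\xi)_3$. On $\{\ell_3=1\}$ the function $\tau_0$ is minimal exactly on the circle $\mathcal C=\{r=1,\ x_3=0,\ \xi=\mathbf e_3\times x\}$. So $\tau_s$ has a minimizer $\rho_s$ on $\{\ell_3=1\}$, which approaches $\mathcal C$ as $s\to0$.

Near $\mathcal C$, the two positive eigenvalues $\tau^1,\tau^2$ of $\kappa_0^{-1}L(\xi)$ have smooth $\kappa_0$-orthonormal eigenvectors $v^1,v^2$, for which $E$, respectively $H$, is parallel to $x\times\xi$. On $\mathcal C$ their electric parts are $2^{-1/2}\mathbf e_3$ and $2^{-1/2}\hat x$, so that $Kv^1\cdot v^2=1$. Up to $O(s^4)$, the two perturbed eigenvalues are those of a symmetric $2\times2$ matrix with off-diagonal entry $-\frac12s^2(\tau^1+\tau^2)Kv^1\cdot v^2$. Hence $\tau_s$ is simple near $\rho_s$ for small $s\ne0$. By Lagrange's rule, $\mathrm d\tau_s$ is a multiple of $\mathrm d\ell_3$ at $\rho_s$. The trajectory of $\tau_s$ through $\rho_s$ is thus a circle about the axis. After rescaling $\xi$, it is a periodic regular ray of $\kappa(u^s)$ over $\Omega$.

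The difference $u-u^s$ solves a system of the form \eqref{eq:maxwell}, whose permittivity at the field $\zeta$ is the mean of the Jacobian of $E\mapsto(1+|E|^2)E$ over the segment from $s\nabla\varphi$ to $s\nabla\varphi+\zeta$. Its linearization is $\kappa(u^s)$. For every $T$, Theorem~\ref{thm:converse}~a) provides compatible data $u^{(0)}\ne u^s$ arbitrarily close to $u^s$ with $\Pi\Theta(u^{(0)})=\Pi\Theta(u^s)$ and
\[
\norm{u(T)-u^s}_{H^3}\ge c_s\norm{u^{(0)}-u^s}_{H^3}.
\]
For these data $u_\infty=u^s$. As $s$ can be arbitrarily small, \eqref{eq:decay} fails for every choice of $M$, $\omega$ and the radius.
\end{proof}

The data in part b) carry charges. We do not know whether the Kerr example has uniform decay for charge-free data.

\section{Proof of Propositions \ref{prop:energy} and \ref{prop:reg}}\label{sec:regularity}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
For $k\in\{1,2\}$ we multiply the first equation in \eqref{eq:derived} by $u_k$ and use \eqref{eq:diss}. This gives
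\[
\frac{\mathrm d}{\mathrm dt}\langle\kappa u_k,u_k\rangle+c\norm{(u_k)_\ta}_\Gamma^2\lesssim\norm{b_k}_\Gamma^2+\norm{\partial_tf_k}\norm{u_k}+\norm{\partial_t\kappa}_{L^\infty}\norm{u_k}^2\lesssim z^{3/2}.
\]
For $k=3$ we first mollify $u_3=\partial_tu_2$ in time, which yields an $H^1$-valued function. Since $\kappa$ and $B$ are Lipschitz in $t$, Friedrichs' lemma shows that the commutators with $\partial_t\kappa(\cdot)$ in $\Omega$ and with $B\partial_t$ on $\Gamma$, applied to $u_3$ and $u_2$ respectively, tend to $0$ in $L^2$. So $(u_3)_\ta$ is square integrable and the integrated inequality holds for $s>0$. It extends to $s=0$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
If $\norm{v}_{H^3}\le\delta$, then $\kappa(v)-\kappa_0$ and $B(v)-B_0$ tend to $0$ in $H^3(\Omega)$ as $\delta\to0$, uniformly in $v$. Multiplication by $H^3$-functions is bounded on $H^l$ for $l\le3$. For small $\delta$, Lemma~\ref{lem:divcurl} thus remains true with $\kappa(v)$ and $B(v)$, or averages of such matrices, in place of $\kappa_0$ and $B_0$.

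By \eqref{eq:derived} we have $Lu_k=-\kappa u_{k+1}-f_{k+1}$, $\div(\kappa u_k)=-\div f_k$ and $Bu_k=-b_k$ for $k\in\{1,2\}$. With \eqref{eq:errors} we infer
\[
\norm{u_2}_{H^1}\lesssim\norm{u_3}+\norm{u_2}+z,\qquad\norm{u_1}_{H^2}\lesssim\norm{u_2}_{H^1}+\norm{u_1}+z.
\]
Hence $z\lesssim e+\delta^2z$, and so $z\lesssim e$. The bound $e\lesssim z$ is clear. The equations $u_k=-\kappa^{-1}(Lu_{k-1}+f_k)$ successively give $z^{1/2}\lesssim\norm{Lu}_{H^2}+\delta z^{1/2}$.

Finally, let $w=u(t)-u(s)$, and let $\bar\kappa$ and $\bar B$ be the means of $\kappa$ and $B$ over the segment from $u(s)$ to $u(t)$. Conservation of charge and the boundary condition yield $\div(\bar\kappa w)=0$ and $\bar Bw=0$. Moreover, $\norm{Lw}_{H^2}\lesssim z(t)^{1/2}+z(s)^{1/2}$ and $\norm{w}\le\int_s^tz^{1/2}$. Lemma~\ref{lem:divcurl} with $l=3$ now implies \eqref{eq:cauchy}.
\end{proof}

\appendix
\section{Div-curl estimates}

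\begin{Lemma}\label{lem:divcurl}
For $l\in\{1,2,3\}$ and $w\in H^l(\Omega)^6$ we have
\[
\norm{w}_{H^l}\lesssim\norm{Lw}_{H^{l-1}}+\norm{\div(\kappa_0w)}_{H^{l-1}}+\norm{B_0w}_{H^{l-1/2}(\Gamma)}+\norm{w}.
\]
\end{Lemma}

\begin{proof}
The case $l=1$ is Theorem~A.6~a) of \cite{NS} with $\theta=0$. For $l\ge2$ we apply the case $l-1$ to $X\cdot\nabla w$, where $X$ is a $C^4$ vector field tangent to $\Gamma$. The commutators of $X\cdot\nabla$ with $L$, $\div\kappa_0$ and $B_0$ contribute $C\norm{w}_{H^{l-1}}$, which is controlled by induction. This bounds the interior and the tangential derivatives in $H^{l-1}$. Near $\Gamma$, the quantities $\nu\times\partial_\nu E$ and $\nu\cdot\epsilon_0\partial_\nu E$ are given by $\curl E$, $\div(\epsilon_0E)$, $E$ and tangential derivatives. They determine $\partial_\nu E$, and $H$ is treated in the same way.
\end{proof}

The trace inequality $\norm{\psi}_\Gamma^2\lesssim\norm{\psi}_{L^2}\norm{\psi}_{H^1}$ and duality give, for $R\ge1$,
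\begin{equation}\label{eq:surface}
\norm{\mathbf 1_{|D|>R}|D|^{-1}(f\sigma)}_{L^2(\R^3)}\lesssim R^{-1/2}\norm{f}_\Gamma.
\end{equation}

\begin{Lemma}\label{lem:tail}
Let $w=w^\circ+\nabla\varphi$ be the orthogonal decomposition of $w\in H^1(\Omega)^6$ with $\varphi\in H^1_0(\Omega)^2$ and $\div w^\circ=0$. Then $\nabla\varphi\in\cN$, and for $R\ge1$ we have
\[
\norm{\mathbf 1_{|D|>R}\widetilde{w^\circ}}_{L^2(\R^3)}^2\lesssim R^{-2}\norm{Lw}^2+R^{-1}\big(\norm{w_\ta}_\Gamma^2+\norm{w}^2+\norm{w}\norm{Lw}\big).
\]
\end{Lemma}

\begin{proof}
Elliptic regularity gives $\varphi\in H^2$. So $w^\circ\in H^1$, $Lw^\circ=Lw$ and $w^\circ_\ta=w_\ta$. Let $F$ be the real or imaginary part of one of the two fields in $w^\circ$, and let $X$ be a $C^1$ extension of $\nu$. Since $\div F=0$, we have Rellich's identity
\[
\div\big(\tfrac12|F|^2X-(X\cdot F)F\big)=X\cdot(F\times\curl F)+O(|F|^2).
\]
Integration yields $\norm{F}_\Gamma^2\lesssim\norm{F_\ta}_\Gamma^2+\norm{F}^2+\norm{F}\norm{\curl F}$. Moreover,
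\[
\curl\tilde F=\widetilde{\curl F}-(\nu\times F)\sigma,\qquad\div\tilde F=-(\nu\cdot F)\sigma.
\]
The assertion follows from $|\xi|^2|f|^2=|\xi\times f|^2+|\xi\cdot f|^2$, applied to the Fourier transform $f$ of $\tilde F$, and \eqref{eq:surface}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{An} N.~Antoni\'c, H-measures applied to symmetric systems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 126 (1996), 1133--1155.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} 30 (1992), 1024--1065.

\bibitem{BDL} N.~Burq, B.~Dehman and J.~Le Rousseau, Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold, arXiv:2306.01023.

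\bibitem{BG} N.~Burq and P.~G\'erard, Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes, \emph{C. R. Acad. Sci. Paris S\'er. I} 325 (1997), 749--752.

\bibitem{CE} J.~Cagnol and M.~Eller, Boundary regularity for Maxwell's equations with applications to shape optimization, \emph{J. Differential Equations} 250 (2011), 1114--1136.

\bibitem{CMS} T.~Chaumont-Frelet, A.~Moiola and E.~A.~Spence, Explicit bounds for the high-frequency time-harmonic Maxwell equations in heterogeneous media, \emph{J. Math. Pures Appl.} 179 (2023), 183--218.

\bibitem{EY} M.~Eller and M.~Yamamoto, A Carleman inequality for the stationary anisotropic Maxwell system, \emph{J. Math. Pures Appl.} 86 (2006), 449--462.

\bibitem{GL} P.~G\'erard and \'E.~Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, \emph{Duke Math. J.} 71 (1993), 559--607.

\bibitem{GMMP} P.~G\'erard, P.~A.~Markowich, N.~J.~Mauser and F.~Poupaud, Homogenization limits and Wigner transforms, \emph{Comm. Pure Appl. Math.} 50 (1997), 323--379.

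\bibitem{Ko} V.~Komornik, Boundary stabilization of Maxwell's equations, \emph{C. R. Acad. Sci. Paris S\'er. I} 318 (1994), 535--540.

\bibitem{Le} G.~Lebeau, \'Equation des ondes amorties, in: \emph{Algebraic and Geometric Methods in Mathematical Physics}, Kluwer, 1996, 73--109.

\bibitem{Lei} R.~Leis, \"Uber die eindeutige Fortsetzbarkeit der L\"osungen der Maxwellschen Gleichungen in anisotropen inhomogenen Medien, \emph{Bul. Inst. Politehn. Ia\c{s}i} 14 (1968), 119--124.

\bibitem{NS} R.~Nutt and R.~Schnaubelt, Normal trace inequalities and decay of solutions to the nonlinear Maxwell system with absorbing boundary, arXiv version of January 2026.

\bibitem{OSWZ} I.~Oltman, E.~A.~Spence, J.~Wunsch and Y.~J.~Zou, Maxwell's equations in exterior domains: nontrapping resolvent estimates and analysis of PML truncation, arXiv:2612.07811.

\bibitem{Ph} K.~D.~Phung, Contr\^ole et stabilisation d'ondes \'electromagn\'etiques, \emph{ESAIM Control Optim. Calc. Var.} 5 (2000), 87--137.

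\bibitem{PS} M.~Pokojovy and R.~Schnaubelt, Boundary stabilization of quasilinear Maxwell equations, \emph{J. Differential Equations} 268 (2020), 784--812.

\bibitem{Ra} J.~Ralston, Solutions of the wave equation with localized energy, \emph{Comm. Pure Appl. Math.} 22 (1969), 807--823.

\bibitem{SS} R.~Schnaubelt and M.~Spitz, Local wellposedness of quasilinear Maxwell equations with absorbing boundary conditions, \emph{Evol. Equ. Control Theory} 10 (2021), 155--198.

\bibitem{Wa} S.~Wakabayashi, Singularities of solutions of the Cauchy problem for symmetric hyperbolic systems, \emph{Comm. Partial Differential Equations} 9 (1984), 1147--1177.

\bibitem{Ya} H.~Yang, Boundary stabilization of multi-dimensional first-order quasilinear hyperbolic systems, arXiv:2610.13577.

\end{thebibliography}
\end{document}
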